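# Exact low-temperature free energy and Casimir force of O(n) lattice models in periodic block geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the excess free energy of the O(n)-symmetric $\varphi^4$ lattice model and of the fixed-length spin model in a periodic block in $d\ge3$ dimensions, at fixed and sufficiently low temperature. For all $n\ge1$ and all aspect ratios it equals that of a rigid rotor and $n-1$ free massless fields, up to an error that vanishes with increasing size. The result is proved from the Hamiltonian, without truncating an expansion in the temperature, the coupling or $1/n$. It shows that the Goldstone Casimir amplitude found by Dohm in an approximate theory has no corrections at finite $n$ in this temperature range. For $d=3$ slabs the force changes sign at the same aspect ratio $\rho_0=0.8567$ for every $n\ge2$. For $n=1$ the excess free energy is $-\ln2$ for soft spins as well as for Ising spins.

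## I. Introduction and summary

In the ordered phase of an O(n)-symmetric system, the Goldstone modes contribute a size- and shape-dependent term to $\ln Z$. This term produces the thermodynamic Casimir force far below $T_c$.

Dohm [1] derived approximate scaling functions of the excess free energy density $f^{ex}$ and of the Casimir force $F_{\rm Cas}$ in periodic blocks, from far below to far above $T_c$. Two questions remained open at the low-temperature end.

(i) For $n\ge2$ his amplitude per Goldstone mode coincides with the exact result for $n=\infty$. He expected corrections at finite $n$, which would also shift the aspect ratio $\rho_0$ at which the force vanishes.

(ii) For $n=1$, $d=3$ he found $Vf^{ex}\to-0.6199$ instead of the Ising value $-\ln2$. He attributed the difference to the continuous spins of the $\varphi^4$ model.

Effective theories of the ordered phase [2,3] predict that neither effect exists, and they are used to analyze Monte Carlo data [4]. They assume that the Goldstone modes are the only massless degrees of freedom and that their interactions scale to zero. For $n=1$, contour methods justify such a picture [5]. For $n\ge2$, rigorous work has established long-range order [6], the long-distance behavior of correlations [7], and the low-temperature expansion of local expectations [8]. To our knowledge the term of order one in $\ln Z$, a correction of relative order $1/V$, has not been derived for these models.

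Our approach is based on reflection positivity [6,9] and on repeated doubling of the block. Doubling arguments have recently been used to prove mass gaps [10,11]. They require a transfer operator dominated by one eigenvalue, which excludes gapless and symmetry-broken phases [12]. We show that the Goldstone modes can be factored out and that the doubling argument applies to what remains. A second step, in the spirit of the compactness method of homogenization theory [13], removes the remaining error at fixed temperature.

Our results are as follows.

(a) *Excess free energy.* At every sufficiently low temperature,
$$-Vf^{ex}=\ln S_n+\frac{n-1}{2}\Big[\ln\frac{2\pi\Upsilon V}{L^2}-\mathcal J_0\Big]+o(1),\qquad S_n=\frac{2\pi^{n/2}}{\Gamma(n/2)},\tag{1.1}$$
where $\Upsilon$ is the stiffness and $\mathcal J_0$ is an explicit function of the aspect ratios. The formula has the form predicted in [2]. What is new is its proof.

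(b) *Casimir force.* The limit of $L^dF_{\rm Cas}$ exists and equals $n-1$ times a function of the aspect ratios alone. It depends neither on the temperature nor on the coupling. This answers (i).

(c) *One component.* For $n=1$, $Vf^{ex}\to-\ln2$ for every value of the four-point coupling. Soft spins therefore do not produce the deviation in (ii).

(d) *Range of validity.* The temperature threshold is not explicit. The proof does not cover the critical region or the infinite film.

## II. Model and basic definitions

### A. Free energy and main result

We consider $n$-component variables $\varphi_x$ on a periodic simple-cubic lattice of size $L_1\times\dots\times L_d$, $d\ge3$, with volume $V$. We write $L=L_d$, $\rho_\alpha=L/L_\alpha$ and $\bar\rho^{\,d-1}=\rho_1\cdots\rho_{d-1}$. The Hamiltonian divided by $k_BT$ is
$$H=\frac12\sum_{\langle xy\rangle}|\varphi_x-\varphi_y|^2+u_0\sum_x(|\varphi_x|^2-R^2)^2 .\tag{2.1}$$
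This is the model of [1] with nearest-neighbor couplings and $r_0=-4u_0R^2$. Everything below also applies to the fixed-length model $|\varphi_x|=R$. Large $R$ means low temperature. Constants $C$ depend only on $n,d,u_0$ unless stated otherwise.

With the bulk free energy density $f_b$ we define
$$W=\ln Z+Vf_b=-Vf^{ex},\qquad F_{\rm Cas}=\frac LV\,[W(L+1)-W(L)].\tag{2.2}$$
Let $\Phi=V^{-1}\sum_x\varphi_x$. For $n\ge2$ we define the stiffness on the cube of side $\ell$ by
$$\Upsilon_\ell=\frac{(n-1)\,V\,\langle|\Phi|^2\rangle}{k^2\,\langle|\hat\varphi_\perp(k)|^2\rangle},\qquad k=(2\pi/\ell,0,\dots,0),\tag{2.3}$$
where $\hat\varphi_\perp$ is the Fourier transform of the part of $\varphi$ perpendicular to $\Phi$.

The shape function of [1], at zero mass, is
$$\mathcal J_0=\int_0^\infty\frac{dy}{y}\Big[\bar\rho^{\,1-d}\Big(\frac\pi y\Big)^{d/2}-\sum_{p\in\mathbb Z^d}e^{-y\sum_\alpha\rho_\alpha^2p_\alpha^2}+1-e^{-y}\Big].\tag{2.4}$$
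Let $W^0(\Upsilon)$ denote the right side of (1.1) without the error term. By Sec. IV A of [1], $W^0$ is the large-size form of
$$\ln S_n+\frac{n-1}{2}\Big[\ln\frac{\Upsilon V}{2\pi}-\sum_{k\ne0}\ln\hat k^2+V\!\int\!\frac{d^dk}{(2\pi)^d}\ln\hat k^2\Big],\qquad \hat k^2=4\sum_\alpha\sin^2\frac{k_\alpha}2 .\tag{2.5}$$
Summing over $k_\alpha$ for any one direction $\alpha$ gives
$$W^0=\ln S_n+(n-1)\Big[\frac12\ln\frac{\Upsilon V}{2\pi L_\alpha^2}-\sum_{q\ne0}\ln\big(1-e^{-L_\alpha|q|}\big)-L_\alpha e_0\Big].\tag{2.6}$$
Here $q$ runs over the wave vectors of the cross section, and $e_0$ depends only on the cross section.

**Theorem.** *Fix $n\ge1$, $d\ge3$ and $u_0>0$. There is an $R_0$ such that the following holds for every fixed $R\ge R_0$. Let $L\to\infty$ with the $\rho_\alpha$ in a compact subset of $(0,\infty)$, and let $\ell$ be the largest power of two not exceeding $L$. Then*
$$W=W^0(\Upsilon_\ell)+o(1),\tag{2.7}$$
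$$L^dF_{\rm Cas}=-\frac{n-1}{2}\,\bar\rho^{\,d-1}\Big[1+\sum_{\alpha<d}\rho_\alpha\frac{\partial\mathcal J_0}{\partial\rho_\alpha}\Big]+o(1).\tag{2.8}$$
*For $n\ge2$ we have $\Upsilon_{2\ell}/\Upsilon_\ell\to1$, and $\frac12\le\Upsilon_\ell/R^2\le2$ for large $\ell$.*

### B. Consequences of reflection positivity

The transfer operator $\mathsf T$ in any direction $\alpha$ is positive, and $Z=\mathrm{Tr}\,\mathsf T^{L_\alpha}$. Hence $W$ is convex in each $L_\alpha$.

Tile the torus by $N$ congruent blocks, with an even number along each axis. For a function $F$ of the spins in one block, let $\Theta_bF$ be its image in block $b$ under successive reflections, with complex conjugation at each reflection. The *chessboard estimate* [9] states that
$$\Big|\Big\langle\prod_b\Theta_bF_b\Big\rangle\Big|\le\prod_b\|F_b\|,\qquad \|F\|=\Big\langle\prod_b\Theta_bF\Big\rangle^{1/N}.\tag{2.9}$$
It follows that $\|\cdot\|$ is a seminorm. By Hölder's inequality it is at most the $L^N$ norm.

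For a link $e=(x,y)$ and $i=2,\dots,n$ we define the gradient and the spin current,
$$\nabla_e\varphi^i=\varphi_y^i-\varphi_x^i,\qquad j_e^i=(\varphi_x^1\varphi_y^i-\varphi_x^i\varphi_y^1)/R .$$
The following bounds are derived in Appendix A. They also hold, as does (2.9), after adding a field term $-(\eta/VR)\sum_x\varphi_x^1$ to $H$, with $\eta\ge0$ fixed.

**Lemma 1.** *Let $R$ be large, let the sides be large and even, and let $|g|^2=\sum_eg_e^2$.*

*(a) $\langle e^{\sum g_e\nabla_e\varphi^i}\rangle\le e^{C|g|^2}$ for $i=1,\dots,n$. If $\max|g_e|\le1/C$, then also $\langle e^{\sum g_ej_e^i}\rangle\le e^{C|g|^2}$.*

*(b) $\big\langle[\sum g_e(j_e^i-\nabla_e\varphi^i)]^2\big\rangle\le C|g|^2\,\langle|\varphi_x-Re_1|^2\rangle/R^2$.*

*(c) $\langle||\varphi_x|^2-R^2|\rangle\le CR$. The variable $m=|\Phi|/R$ satisfies $|m-1|\le C/R$ with probability tending to one as the size grows at fixed shape.*

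### C. Scaling limits

From now on $\ell$ is a power of two and serves as the unit of length. A *shape* $\Lambda$ is a torus whose sides are dyadic rationals in this unit. For a bounded, piecewise continuous $g$ with a link index and a spin index $i\ge2$ we put
$$\nabla\varphi(g)=\ell^{-d/2}\sum_{e,i}g^i(e)\nabla_e\varphi^i,\qquad j(g)=\ell^{-d/2}\sum_{e,i}g^i(e)j_e^i .$$
We write $\varphi(f)=\nabla\varphi(g)$ if $f=-\mathrm{div}\,g$. Scalar products and the norm $|g|$ now refer to $L^2(\Lambda)$.

We evaluate these variables after a rotation of all spins that takes $\Phi$ to the direction $e_1$, chosen uniformly among such rotations. At $\eta=0$, Lemma 1(a) applies to every pair of spin components, so all moments are bounded. Hence every sequence $\ell\to\infty$ has a subsequence along which the law and the moments of $(\nabla\varphi,j,m)$ converge on all shapes. We denote the limit by $\mathbb E$, and we pass to further subsequences without comment.

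A limit is of *type I* if $R\to\infty$ along the sequence, and of *type II* if $R$ is fixed. A sequence of type II limits with $R\to\infty$ defines a type I limit, by choosing sufficiently large lattices. Thus a continuous property of finitely many expectations that holds in all type I limits holds approximately in all type II limits with large $R$.

By Lemma 1(a), averages of $\varphi$ over a slice, or with a smooth weight, differ from $\Phi$ by $O(\ell^{1-d/2})$. We need three further facts.

*Ward identity.* Rotate $\varphi_x$ in the $(1,i)$ plane by the angle $\ell^{1-d/2}\theta^i(x)/R$, with $\theta$ smooth. Do this in the presence of a smooth weight that confines $\Phi/R$ to a neighborhood of the segment $[\frac12,2]e_1$. The variation of this weight vanishes as $\ell\to\infty$. Shrinking the neighborhood then gives
$$\mathbb E\big[j(\nabla\theta)\,F\,e^{\varphi(f)}\big]=(\theta,f)\,\mathbb E\big[m\,F\,e^{\varphi(f)}\big]\tag{2.10}$$
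for every polynomial $F$ in the fields outside the support of $\theta$.

*Fixing the frame.* Suppose that $m$ is constant under $\mathbb E$. In the limit, the field term of Sec. II B only reweights the direction $\hat\Phi$ by $e^{\eta m\hat\Phi^1}$. Letting $\eta\to\infty$ shows that (2.9) and the bounds of Lemma 1(a) hold for $\mathbb E$. In a type I limit $m=1$, and Lemma 1(b),(c) give in the same way
$$j(g)=\nabla\varphi(g)\qquad\text{(type I)}.\tag{2.11}$$

*Gaussian limits.* Suppose that $m$ is constant and that, for some $a$ and all smooth $\theta,f$,
$$\mathbb E\big[(j-a\nabla\varphi)(\nabla\theta)\,e^{i\varphi(f)}\big]=0.\tag{2.12}$$
With $\theta=(-\Delta)^{-1}f$, Eq. (2.10) becomes a differential equation for the characteristic function of $\varphi(f)$. Its solution is the free field with covariance $(m/a)(-\Delta)^{-1}$, and then $\Upsilon_\ell/R^2\to am$. We call such a limit *Gaussian*. For $n=1$ there are no transverse fields, and every limit counts as Gaussian.

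By (2.11), type I limits are Gaussian with $a=m=1$. In particular $\frac12\le\Upsilon_\ell/R^2\le2$ for large $R$ and $\ell$.

## III. Doubling of the block

### A. Pinned transfer operator

Fix a direction $\alpha$ and a shape $\Lambda$ whose side in this direction is $s$. Let $\Lambda_k$ be the shape with this side replaced by $ks$, and write $\Lambda^\alpha=\Lambda_2$. Define
$$\mathcal E(\Lambda)=W(\Lambda)-W^0(\Lambda;\Upsilon_\ell),\qquad D_\alpha(\Lambda)=2\mathcal E(\Lambda)-\mathcal E(\Lambda^\alpha).\tag{3.1}$$
The bulk free energy cancels in $D_\alpha$.

The operator $\mathsf T^{s\ell}$ has of order $\kappa^{n-1}$ relevant eigenvalues, where $\kappa=R\ell^{(d-2)/2}$. They come from the rotation of the order parameter. We remove this degeneracy as follows. For a slice configuration $\sigma$ whose mean spin has direction $\hat\sigma$, and for fixed $t>0$, let
$$p(\sigma)=e^{-\kappa^2|\hat\sigma-e_1|^2/2t^2},\qquad B=p\,\mathsf T^{s\ell}p,\qquad \lambda=\|B\|_{op},\qquad b=B/\lambda .$$
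Let $\Omega$ be the normalized top eigenvector of $b$.

Consider slices $\sigma_1,\dots,\sigma_k$, and a product $F$ of polynomials and exponentials of the fields, now evaluated without rotation. Averaging over global rotations gives
$$\kappa^{n-1}\Big\langle F\prod_rp(\sigma_r)^2\Big\rangle\to\frac1{S_n}\,\mathbb E\Big[F\int_{\mathbb R^{n-1}}dx\,e^{-\sum_r|x+x_r|^2/t^2}\Big].\tag{3.2}$$
Here $mx_r$ is $\ell^{(d-2)/2}$ times the transverse mean spin of slice $r$, which is a variable of the form $\varphi(f)$. The limit is justified because the rotational average of $\kappa^{n-1}p^2$ is bounded and $m\ge\frac12$ in the limit. Polynomials in $\kappa\hat\sigma_r^\perp$ may also be inserted, and they become polynomials in $x+x_r$.

Let $\xi_q$, $q\ne0$, be the real Fourier modes of the scaled transverse field in a slice, and let $\xi_0=\kappa\hat\sigma^\perp$. In a Gaussian limit, (3.2) says that these modes are distributed as independent periodic oscillator chains.

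We denote the transfer operator of these chains, normalized to top eigenvalue one, by $b^0$. Its eigenvalues are the products of powers of numbers $\omega_q\in(0,1)$, one for each mode and spin component. For $q\ne0$, $\omega_q=e^{-s|q|}$. For $q=0$, the one-step kernel is the heat kernel with variance $s/(amA)$, where $A$ is the area of the cross section, multiplied on both sides by $e^{-|x|^2/2t^2}$.

For $F=1$, the expectation in (3.2) is the trace of the $k$th power of this kernel times $[2\pi ks/(amA)]^{(n-1)/2}$. Comparison with (2.6) gives
$$\tau_k\equiv\frac{\mathrm{Tr}\,b^k}{\mathrm{Tr}\,(b^0)^k}=\exp\big[\mathcal E(\Lambda_k)+kc_\ell+o(1)\big],\tag{3.3}$$
with $c_\ell$ independent of $k$. Without the Gaussian assumption, (3.2) still gives
$$\ln\mathrm{Tr}\,b^k=\mathcal E(\Lambda_k)+kc_\ell+O(1).\tag{3.4}$$

### B. Separation of the Goldstone modes

**Lemma 2.** *Suppose that $D_\alpha(\Lambda)$ is bounded above along the sequence.*

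*(a) Then $\mathrm{Tr}\,b$ is bounded, and so is $|D_\alpha(\Lambda_k)|$ for each $k$.*

*(b) If the limit is Gaussian on $\Lambda_1,\Lambda_2,\Lambda_4,\dots$, then in the limit*
$$D_\alpha(\Lambda)\ge0,\qquad 0\le D_\alpha(\Lambda^\alpha)\le2\big(e^{D_\alpha(\Lambda)}-1\big)^2 .\tag{3.5}$$

*(c) If in addition $D_\alpha(\Lambda)\to0$, then $b$ converges to $b^0$ in trace norm. Here the vectors $P(\xi)\Omega$, with $P$ a polynomial, are identified with the corresponding oscillator states.*

*Proof.* Part (a) follows from (3.4) and $1\le\mathrm{Tr}\,b^k\le\mathrm{Tr}\,b\le(\mathrm{Tr}\,b)^2/\mathrm{Tr}\,b^2$.

Under the assumption of (b), we show in Appendix B that the limiting spectrum of $b$ is that of $b^0\otimes\mathrm{diag}(\nu_0,\nu_1,\dots)$, with $1=\nu_0\ge\nu_1\ge\dots\ge0$. Since $\mathrm{Tr}\,b$ is bounded, $\tau_k\to\sum_i\nu_i^k$ for $k\ge2$. By Fatou's lemma, $\lim\tau_1\ge\sum_i\nu_i$.

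Put $r=\sum_{i\ge1}\nu_i$. By (3.3), in the limit,
$$e^{D_\alpha(\Lambda)}=\frac{\tau_1^2}{\tau_2}\ge1+r,\qquad 1\le e^{D_\alpha(\Lambda^\alpha)}=\frac{\tau_2^2}{\tau_4}\le(1+r^2)^2 .$$
This proves (b). If $D_\alpha(\Lambda)\to0$, then $r=0$ and $\tau_1\to1$. The oscillator states built on $\Omega$ then exhaust the trace, which proves (c). ∎

### C. Induction over length scales

For $\beta\ne\alpha$, the definition (3.1) implies
$$D_\alpha(\Lambda^\beta)=2D_\alpha(\Lambda)-2D_\beta(\Lambda)+D_\beta(\Lambda^\alpha).\tag{3.6}$$
Let $\delta_\ell$ be the maximum of $|D_\alpha(\Lambda)|$ over $\alpha$ and over the shapes with side $1$ in direction $\alpha$ and all other sides $1$ or $2$.

**Lemma 3.** *Consider shapes with sides in $\{1,2,4,\dots\}$. If $\delta_\ell$ is bounded, each $D_\alpha(\Lambda)$ is bounded. If the limit is Gaussian and $\delta=\lim\delta_\ell$ is small enough, then $\lim\delta_{2\ell}\le C\delta^2$. If it is Gaussian and $\delta=0$, every $D_\alpha(\Lambda)$ tends to zero.*

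*Proof.* By Lemma 2 it suffices to treat shapes with side $1$ in direction $\alpha$. We use induction on the sum of the binary logarithms of the other sides.

If none of these sides exceeds $2$, the shape is covered by $\delta_\ell$. Otherwise write it as $\Lambda^\beta$ with side at least $4$ in direction $\beta$, and apply (3.6). The first term on the right has a smaller sum. By Lemma 2, the other two terms are controlled by the same quantities with the side in direction $\beta$ reduced to $1$. These also have a smaller sum.

This proves boundedness. In the Gaussian case it gives $|D_\alpha(\Lambda)|\le C_\Lambda\delta$ for small $\delta$. Apply this to the shapes whose other sides are $2$ or $4$, and use (3.5) once more. Since $\Upsilon_{2\ell}/\Upsilon_\ell\to1$ in a Gaussian limit, we obtain $\lim\delta_{2\ell}\le C\delta^2$. ∎

**Proposition 1.** *For every $\epsilon>0$ we have $\delta_\ell\le\epsilon$ whenever $R$ and $\ell$ are both large enough.*

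*Proof.* We may take $\epsilon$ small. For all large $R$ and $\ell$, the bound $\delta_\ell\le\epsilon$ implies $\delta_{2\ell}\le\epsilon$. Otherwise there would be a type I limit contradicting Lemma 3.

To start the induction, fix a large $\ell$ and let $R\to\infty$. The minima of $H$ form the sphere of constant configurations. Laplace's method shows that $\ln Z$ equals (2.5) with $\Upsilon=R^2$, up to a term proportional to $V$ and an error $o(1)$. It also gives $\Upsilon_\ell/R^2\to1+O(\ell^{-2})$. The volume term cancels in $D_\alpha$. Hence $\delta_\ell\le\epsilon$ if first $\ell$ and then $R$ are large enough. ∎

In particular, Lemma 2(c) applies in every type I limit to every shape whose sides are powers of two.

## IV. Gaussian behavior at fixed temperature

Proposition 1 leaves an error that is small but could depend on $R$. To remove it, we show that type II limits are Gaussian. In this section $n\ge2$ and $R$ is large.

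### A. Doubling of observables

**Lemma 4.** *Consider a type II limit and a shape with $D_\alpha(\Lambda)$ bounded. Let $F$ be the product of a real observable in one half of $\Lambda$ and its reflection in direction $\alpha$. Let $F^{(k)}$ be its periodic repetition on $\Lambda_k$. On $\Lambda_2$, let $\chi=x_2-x_1$ refer to the two planes where the copies of $F$ are joined.*

*(a) $\mathbb E[F^{(2)}h(\chi)]\ge0$ for every function $h\ge0$.*

*(b) $\mathbb E[F^{(2)}1_{|\chi|\le t}]\le C_\Lambda t^{n-1}(\mathbb E_\Lambda F)^2$ for $t\ge1$. If the sides are in $\{1,2,4,\dots\}$ and have ratios at most $4$, then $C_\Lambda\le C|\Lambda|^C$, where $|\Lambda|$ is the volume.*

*(c) If $\mathbb E_\Lambda F=0$, then $\mathbb E_{\Lambda_k}F^{(k)}=0$ for all $k$.*

*Proof.* Let $M$ be the transfer operator across $\Lambda$ with $F$ inserted. It has the form $M_+M_+^\dagger$, so it is positive, with a real symmetric kernel. Integrating out everything except the two planes leaves the weight $M(\sigma,\sigma')^2$. This proves (a).

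Next, $0\le\mathrm{Tr}(pMp)^k\le(\mathrm{Tr}\,pMp)^k$. For $k=2$, Eq. (3.2) turns this into
$$\mathbb E\big[F^{(2)}e^{-|\chi|^2/2t^2}\big]\le Ct^{n-1}\,\lim\frac{Z(\Lambda)^2}{\kappa^{n-1}Z(\Lambda_2)}\;(\mathbb E_\Lambda F)^2 .$$
Together with (a), this gives the inequality in (b). Up to scale there are only finitely many shapes with the stated side ratios. For these, $|D_\alpha|\le1$ at all large scales if $R$ is large, by Sec. III C. The bound on $C_\Lambda$ then follows from the form of $W^0$.

For (c), Lemma 2(a) gives $(\mathrm{Tr}\,B)^k\le C_{\Lambda,k}\,\mathrm{Tr}\,B^k$. So $F^{(k)}$ has zero expectation with the weight of (3.2), for every $t$. Now let $t\to\infty$. ∎

### B. The magnetization does not fluctuate

**Lemma 5.** *In every type II limit, $m$ is a constant. It is the same for all shapes whose sides are powers of two.*

*Proof.* Let $\pi_\Lambda(I)$ be the probability that $m\in I$. Here $I$ is an interval, or the complement of one, whose endpoints are not atoms.

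We first show that for small $\epsilon$ and large $R$, the probability $\pi(I)$ on the unit cube never lies in $(\epsilon,1-\epsilon)$. Otherwise we obtain a type I limit together with projections $\Pi$, given by the event that $|\text{mean spin of a slice}|/R\in I$. Each $\Pi$ commutes with the $\xi_q$. It also commutes asymptotically with $b$, because different slices have the same $m$.

By Lemma 2(c), $\Pi\Omega$ is asymptotically $0$ or $\Omega$. Hence $\Pi$ tends to $0$ or to $1$ on all oscillator states, and $\mathrm{Tr}\,\Pi b/\mathrm{Tr}\,b$ tends to $0$ or $1$. This is a contradiction. So the law of $m$ has an atom of weight at least $1-2\epsilon$.

Now apply Lemma 4(b) to the indicator of $m\in I$. By Lemma 1(a), the probability of $|\chi|>t$ is at most $Ce^{-t^2/C}$. Choosing $t^2=1+2C\ln(1/\pi_\Lambda)$ gives $\pi_{\Lambda^\alpha}\le C\pi_\Lambda^{3/2}$ for the $d$ steps leading from the unit cube to the cube of side $2$.

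Let $\pi^*$ be the supremum, over type II limits at this $R$, of the weight outside the largest atom. Every such limit is obtained from another one by doubling $\ell$. Hence $\pi^*\le C\pi^{*3/2}$. Since $\pi^*\le2\epsilon$, we get $\pi^*=0$. Lemma 4(c) extends the result from cubes to the other shapes. ∎

The chessboard estimate and Lemma 1(a) are therefore available in type II limits.

### C. Decay of the residual current

Tile a shape with blocks of side $4$. Let $g$ be the indicator of one of the $2^d$ central unit cubes of a block, with one link direction and one spin component. Put
$$O=(j-a\nabla\varphi)(g).$$
Call a shape *admissible* if its sides are powers of two, are at least $8$, and have ratios at most $4$. Define
$$\mathcal N_1=\min_a\ \sup\|O\|,\tag{4.1}$$
where the supremum runs over the choices of $g$ and over admissible shapes. The seminorm involves only correlations between different blocks, so it does not see the local noise in $j$.

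Lemma 1(a) and $|O|\le e^O+e^{-O}$ give $\mathcal N_1\le C$. For the free field on the cube of side $8$ we have $\|\nabla\varphi(g)\|>0$. So for large $R$ the minimum is attained, with $|a|\le C$.

Let $\mathcal N_K$ be the same quantity with $\ell$ replaced by $K\ell$.

**Proposition 2.** *There is a power of two $K$ such that $\mathcal N_K\le\mathcal N_1/2$ in every type II limit with $R$ large enough. Consequently $\mathcal N_1=0$.*

*Proof.* The second statement follows from the first. Indeed, at fixed $R$ the suprema of $\mathcal N_K$ and of $\mathcal N_1$ over all type II limits are equal and finite.

In the rest of the proof $K$ is large, and $C$ does not depend on $K$. The observable at scale $K$ is
$$K^{-d/2}\sum_yO_y,\tag{4.2}$$
a sum over $K^d$ unit cubes $y$. The mirror images of one unit cube under the reflections of the large blocks are all central in a single grid of small blocks, shifted by $0$ or $2$ along each axis. Thus (2.9) gives $\mathcal N_K\le K^{d/2}\mathcal N_1$, which settles the case $\mathcal N_1=0$.

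Suppose there is a sequence of type II limits with $R\to\infty$ and $\mathcal N_K>\mathcal N_1/2>0$. Take the optimal $a$ and divide $O$ by $\mathcal N_1$, so that $\|O\|\le1$. Choose lattices so large that they reproduce the expectations used below, including those that contain $1/\mathcal N_1$, with errors tending to zero. This defines a type I limit. We write $\lim$ for limits along this sequence, and $\mathbb E^0$ for the free field.

Steps 1–4 take place on the cube of side $8K$.

*Step 1: locality.* Let $I$ be a set of mirror images of one unit cube, and let $O_I=\prod_{y\in I}O_y$. Let $\mathcal S_y$ be the concentric cube of side $5$. It contains the small block of $y$.

Let $f$ be smooth and complex, with mean zero, and let it vanish near these cubes. Write $f=-\mathrm{div}\,g$ with $g=0$ on them. By (2.9) and Lemma 1(a),
$$\big|\mathbb E[O_Ie^{\varphi(f)}]\big|\le e^{C|g|^2}.\tag{4.3}$$
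With $u=(-\Delta)^{-1}f$ we can therefore define the entire functional
$$P_I[u]=e^{-(f,u)/2}\lim\mathbb E[O_Ie^{\varphi(f)}].$$

Apply (2.10) with $\theta$ vanishing near the cubes $\mathcal S_y$. In the limit we may replace $j(\nabla\theta)$ by $\nabla\varphi(\nabla\theta)$. To see this, split the difference into its contributions from the small blocks and use (2.9). The factors $O_y$ have seminorm at most one. The block containing the difference has seminorm tending to zero, by (2.11) and the moment bounds.

The resulting identity says that the derivative of $P_I$ in the direction $\theta$ vanishes. Hence $P_I[u]$ depends only on $u$ near the cubes $\mathcal S_y$, where $u$ is harmonic. It is also unchanged when a constant is added to $u$.

*Step 2: the linear part.* Take a single cube $y$. Let $v$ be harmonic on the concentric cube of side $7$, and let $|\cdot|_y$ be the $L^2$ norm on that cube.

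Subtract the mean of $v$, and cut $v$ off smoothly in the shell around $\mathcal S_y$. This gives a function $u$ for which $f=-\Delta u$ has mean zero and is supported in the connected shell. We can then choose $g$ supported in the shell, with $|g|\le C|\nabla v|_y$. By (4.3),
$$|P[v]|\le e^{C|\nabla v|_y^2}.$$

The constant term of $P$ vanishes, because $O$ is odd in the transverse spins. By the lattice and spin reflection symmetries, the linear term equals $\zeta\,\partial_\alpha v^i$ on affine $v$, where $\alpha,i$ are the indices of $O$. The number $\zeta$ satisfies $|\zeta|\le C$, and by symmetry it does not depend on $y,\alpha,i$.

Let $\tilde O$ be $O$ minus $\zeta$ times the sum $\nabla\varphi$ over the same unit cube, with the same indices. This amounts to replacing $a$ by $a+\zeta\mathcal N_1$, and $\|\tilde O\|\le C$. Step 1 applies to $\tilde O$ as well. The Cauchy estimates and the Poincaré inequality give
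$$|\tilde P[v]|\le C\big(|\nabla^2v|_y+|\nabla v|_y^2\big)\,e^{C|\nabla v|_y^2}.\tag{4.4}$$

*Step 3: a free-field representative.* Let $\mathcal B_y$ be the ball of radius $K/8$ about $y$. For the free field $\varphi$, let $h$ be its Poisson integral, averaged smoothly over spheres about $y$ with radii between $K/16$ and $K/8$. The function $h$ is harmonic near $y$, and the map $\varphi\mapsto h$ reproduces harmonic functions.

Let $h'$ be an independent copy of $h$. Define
$$Y_y=\mathbb E_{h'}\,\tilde P[h+ih'].$$
By scaling, $\mathbb E^0|\nabla h|_y^2\le CK^{-d}$ and $\mathbb E^0|\nabla^2h|_y^2\le CK^{-d-2}$. Since $h$ is Gaussian, (4.4) implies for large $K$ that
$$\|Y_y\|_{L^p}\le CK^{-1-d/2},\qquad p=2^{d+2}.\tag{4.5}$$

The law of $h+ih'$ is invariant under multiplication by a phase. Hence the average of $\tilde P[u+h+ih']$ is $\tilde P[u]$. By the Gaussian shift formula,
$$\mathbb E^0[Y_ye^{\varphi(f)}]=\lim\mathbb E[\tilde O_ye^{\varphi(f)}]$$
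whenever $f$ vanishes near $\mathcal B_y$.

*Step 4: products.* We claim that
$$\lim\mathbb E\Big[\prod_{y\in I}\tilde O_y\;e^{\varphi(f)}\Big]=\mathbb E^0\Big[\prod_{y\in I}Y_y\;e^{\varphi(f)}\Big]\tag{4.6}$$
whenever $f$ vanishes near the balls $\mathcal B_y$, $y\in I$. We use induction on $|I|$. The case $|I|=1$ is Step 3.

For $|I|>1$, choose a direction in which the points of $I$ take two different coordinates. These are at least $2K$ apart, both ways around the torus. After division by $e^{(f,u)/2}$, both sides of (4.6) depend only on $u$ near the balls. So we may cut off $u$ and assume that $f$ is a sum of mean-zero terms, each supported within $K/4$ of one point $y$.

The observable on the left is then a product $FG$. Its factors lie in two disjoint slabs of thickness $K$, bounded by planes at multiples of $K/4$ and at least $3K/4$ apart. Let $F^0,G^0$ be the corresponding factors on the right.

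Use the operator $b$ with $s=K/4$, so that the torus consists of 32 steps. Let $M_F$ be the transfer operator across the first slab with $F$ inserted, multiplied by $p$ on both sides and divided by $\lambda^4$. Define $M_G$ in the same way.

By (3.2) and Lemma 2(a), the squared Hilbert–Schmidt norm of $M_F$ is bounded by a constant times the expectation of $F$ and its reflection on a torus of length $2K$. This torus is admissible. So (2.9) bounds the norm along the sequence, and likewise for $M_G$.

By Lemma 2(c), $M_F$ and $M_G$ therefore have weak limits $M_F^\infty,M_G^\infty$ on the oscillator space. Moreover, for $k,k'\ge1$,
$$\mathrm{Tr}(M_Fb^kM_Gb^{k'})\to\mathrm{Tr}\big(M_F^\infty(b^0)^kM_G^\infty(b^0)^{k'}\big).\tag{4.7}$$

The operator $M_F^\infty$ is determined by the limits of
$$\mathrm{Tr}\big(M_F\,b\,Q(\xi)\,b^{26}\,Q'(\xi)\,b\big)$$
for polynomials $Q,Q'$. This is because the kernel of $b^0$ is a strictly positive Gaussian, so the operators $Q(b^0)^{26}Q'$ span a dense set.

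By (3.2), these traces are expectations of $F$ times superpositions of exponentials $e^{i\varphi(f')}$ and their derivatives. The sources $f'$ lie on slices outside the support of $F$. They are limits of smooth sources, and (2.9) gives the required continuity. By the induction hypothesis, $F$ may be replaced by $F^0$ in these expectations. So $M_F^\infty$ is the free-field operator of $F^0$. The same holds for $G$.

Equation (4.7) now proves (4.6) with the weight of (3.2) inserted on both sides. After normalization, this weight is a Gaussian average of $e^{i\varphi(f')/t}$, with sources away from the cubes $\mathcal S_y$. By (2.9), removing it costs $O(1/t)$, uniformly along the sequence. Letting $t\to\infty$ proves (4.6).

Take $f=0$ and all $2^d$ mirror images in (4.6). By (4.5) and Hölder's inequality, the seminorm of $\tilde O_y$ for the large blocks is at most $CK^{-1-d/2}$ in the limit. Summing as in (4.2), the observable $\tilde O^{(K)}=K^{-d/2}\sum_y\tilde O_y$ satisfies
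$$\lim\|\tilde O^{(K)}\|\le C/K\qquad\text{on the cube of side }8K.\tag{4.8}$$

*Step 5: all admissible shapes.* We now use $K\ell$ as the unit of length. Every admissible shape is reached from the smallest cube by doublings through admissible shapes. Let $\Lambda$ have $N$ blocks, and apply Lemma 4 to $F=\prod_b\Theta_b\tilde O^{(K)}$.

Each component of $\chi$ has the form $\nabla\varphi(g')/m$, where $g'$ is a bounded flow between the two planes. By adding a divergence-free field in each block, we can make $g'$ vanish near the central cubes.

We apply (2.9) for the large blocks, then the triangle inequality in (4.2), and then (2.9) for the small blocks. This gives
$$\mathbb E\big[F^{(2)}e^{\pm\chi^i}\big]\le(CK^{d/2})^{2N}.$$
By Lemma 4(a), the contribution of $|\chi|>t$ to $\mathbb EF^{(2)}$ is therefore at most $K^{-2N}$ if $t=CN\ln K$. Lemma 4(b) bounds the rest, and we obtain
$$\|\tilde O^{(K)}\|_{\Lambda^\alpha}\le(CN\ln K)^{C/N}\max\big\{\|\tilde O^{(K)}\|_\Lambda,\ 1/K\big\}.$$

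Since $N$ doubles at each step, the product of all these prefactors is at most $C(\ln K)^C$. With (4.8), we find $\mathcal N_K/\mathcal N_1\le C(\ln K)^C/K$ far enough along the sequence. For large $K$ this contradicts $\mathcal N_K>\mathcal N_1/2$. ∎

### D. The limit is Gaussian

**Proposition 3.** *For large $R$, every type II limit is Gaussian on all shapes whose sides are powers of two, with the same $a$ and $m$.*

*Proof.* Apply Proposition 2 at a small dyadic scale $\epsilon$. There is an $a_\epsilon$, with $|a_\epsilon|\le C$, for which the residual current $O_\epsilon=j-a_\epsilon\nabla\varphi$ summed over a cube of side $\epsilon$ has zero seminorm. This holds for blocks of side $4\epsilon$ on the cube of side $8\epsilon$. By Lemma 4(c) it holds on the larger shapes as well.

Fix smooth $\theta$ and $f=-\mathrm{div}\,g$. Partition the torus into cubes $Q$ of side $\epsilon$, and replace $\nabla\theta$ by a constant on each cube. This changes $O_\epsilon(\nabla\theta)$ by $O(\epsilon)$ in $L^2$.

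Each $Q$ is central in a block of a shifted grid. We can make $g$ vanish on this block in two moves. First subtract a divergence-free field that equals the central value of $g$ on the block. This leaves $\varphi(f)$ unchanged. Then delete the remainder on the block, which changes $\varphi(f)$ by $O(\epsilon^{1+d/2})$ in $L^2$.

For the modified source $g'$, Eq. (2.9) gives $\mathbb E[O_\epsilon(1_Q)e^{i\nabla\varphi(g')}]=0$. The $L^2$ norm of $O_\epsilon(1_Q)$ is $O(\epsilon^{d/2})$. Summing over the $O(\epsilon^{-d})$ cubes yields
$$\mathbb E\big[O_\epsilon(\nabla\theta)e^{i\varphi(f)}\big]=O(\epsilon).$$
Any limit point $a$ of the $a_\epsilon$ therefore satisfies (2.12). ∎

## V. Results at fixed temperature

### A. Excess free energy

We now complete the proof of the theorem. Fix a large $R$ and any $n\ge1$. All type II limits are Gaussian, so $\Upsilon_{2\ell}/\Upsilon_\ell\to1$ for $n\ge2$.

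By Lemma 3, $\delta^*=\limsup_\ell\delta_\ell$ satisfies $\delta^*\le C\delta^{*2}$. By Proposition 1 it is small. Hence $\delta^*=0$, and $D_\alpha(\Lambda)\to0$ for all shapes whose sides are powers of two.

Let $\mathcal E_\ell$ be the value of $\mathcal E$ on the cube of side $\ell$. Doubling each side in turn gives $2^d\mathcal E_\ell-\mathcal E_{2\ell}\to0$. By the definition of $f_b$, we also have $\mathcal E_\ell/\ell^d\to0$. Therefore
$$\mathcal E_\ell=\sum_{k\ge0}2^{-d(k+1)}\big(2^d\mathcal E_{2^k\ell}-\mathcal E_{2^{k+1}\ell}\big)\to0.\tag{5.1}$$
By (3.1), $\mathcal E(\Lambda)\to0$ for all shapes whose sides are powers of two.

We extend this to arbitrary dyadic sides, one direction at a time. Write the new side as $ks$, where $s$ is a small power of two. The shapes $\Lambda_1,\Lambda_2,\Lambda_4,\dots$ have already been treated.

For $n\ge2$, Lemma 4(c) carries the constancy of $m$ and the vanishing seminorms from $\Lambda_1$ to $\Lambda_k$. The proof of Proposition 3 then shows that the limit is Gaussian on $\Lambda_k$. Lemma 2(c) gives $\tau_k\to1$ and $\tau_1\to1$. So (3.3) yields $\mathcal E(\Lambda_k)-k\mathcal E(\Lambda_1)\to0$, and $\mathcal E(\Lambda_k)\to0$.

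Thus $W-\frac{n-1}{2}\ln(\Upsilon_\ell\ell^{d-2})$ converges on a dense set of shapes to a smooth function. It is convex in each side separately. Hence the convergence is locally uniform over all integer sides, and the difference quotients in $L$ converge to the derivative of the limit. This proves (2.7). Since $F_{\rm Cas}$ is such a difference quotient, differentiating $W^0$ gives (2.8). ∎

### B. Casimir force

For an $L_\parallel^{d-1}\times L$ slab with $\rho=L/L_\parallel$, Eq. (2.8) gives the amplitude
$$X(\rho)=\lim L^dF_{\rm Cas}=-\frac{n-1}{2}\,\rho^{d-1}\big[1+\rho\,\mathcal J_0'(\rho)\big].\tag{5.2}$$

At fixed $\Upsilon$, Eq. (1.1) implies $\sum_\alpha L_\alpha\,\partial W^0/\partial L_\alpha=(n-1)(d-2)/2$. By symmetry, the force in a cube is therefore repulsive for $n\ge2$, with
$$X(1)=\frac{(n-1)(d-2)}{2d}.\tag{5.3}$$

By (2.6), $\partial W^0/\partial L$ increases strictly with $L$ at fixed $L_\parallel$, and it is negative for small $L$. Hence $X$ has exactly one zero $\rho_0$. It lies in $(0,1)$ and is the same for all $n\ge2$. For $d=3$, the root of $1+\rho\mathcal J_0'=0$ was evaluated in [1] as $\rho_0=0.8567$.

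By convexity, the force of the finite lattice system changes sign at most once as $L$ increases. The aspect ratio at which it does so tends to $\rho_0$.

### C. Comparison with earlier results

Equation (5.2) coincides with the low-temperature amplitude of [1]. There it was known to be exact only for $n=\infty$. We find no finite-$n$ corrections for $R\ge R_0$, either to this amplitude or to $\rho_0$.

Equation (2.7) also fixes the logarithmic term,
$$L^df^{ex}=-\frac{(n-1)(d-2)}{2}\,\bar\rho^{\,d-1}\ln L+O(1),\tag{5.4}$$
and expresses the constant through the stiffness measured at the same length scale. We have shown that $\Upsilon_\ell$ is bounded and slowly varying, but not that it converges. The force does not depend on this.

For $n=1$, Eq. (2.7) reduces to $Vf^{ex}\to-\ln2$, as predicted for Ising spins in [3]. It holds for every $u_0>0$, so continuous spins do not change the low-temperature amplitude.

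The theory of [1] takes its low-temperature limit inside the scaling region near $T_c$. We expect (2.7) and (2.8) to hold for all $T<T_c$, but our induction starts only at low temperature, and we have not proved this extension.

## Appendix A: Proof of Lemma 1

We use the Gaussian-domination argument of [6,9]. Write $\mathsf T=\mathsf S^\dagger\mathsf S$. Here $\mathsf S$ multiplies by the square root of the weight within a slice and then convolves with a Gaussian.

On the links of one direction, replace $\varphi_x-\varphi_y$ by $\varphi_x-\gamma_e\varphi_y$, where the $\gamma_e$ are Euclidean motions of $\mathbb R^n$. Each factor $\mathsf T$ becomes $\mathsf S^\dagger U\mathsf S$ with $U$ unitary. By Hölder's inequality for traces, $Z$ does not increase.

Translations give the first bound in (a). Different link directions are combined by Hölder's inequality. For rotations by angles $t_e$ in the $(1,i)$ plane about a point $\varphi_*$, and with $\psi=\varphi-\varphi_*$, we obtain
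$$\Big\langle\exp\sum_e\big[\sin t_e\,(\psi_x^1\psi_y^i-\psi_x^i\psi_y^1)-(1-\cos t_e)(\psi_x^1\psi_y^1+\psi_x^i\psi_y^i)\big]\Big\rangle\le1.\tag{A.1}$$
For $\varphi_*=Re_1$, the first bracket equals $R(j_e^i-\nabla_e\varphi^i)$. Expanding (A.1) to second order proves (b).

Next let $z_x=||\varphi_x|^2-R^2|/R$, which vanishes in the fixed-length model. Use (2.9) with single sites as blocks. The seminorm of $e^{z}1_{z>1}$ is at most $CR^Ce^{-R^2/C}$. To see this, drop the link terms in the numerator, and bound $Z$ from below by restricting all spins to a ball of radius $1/R$ about $Re_1$.

Hence $\|e^z\|\le C$. By (2.9) and Jensen's inequality,
$$\Big\langle\exp\sum_xs_xz_x\Big\rangle\le\exp\Big(C\sum_xs_x\Big),\qquad0\le s_x\le1.\tag{A.2}$$
Take $\varphi_*=0$ and $\sin t_e=2g_e/R$ in (A.1). The Cauchy–Schwarz inequality and (A.2) then give the second bound in (a).

For (c), Eq. (A.2) bounds $\langle z_x\rangle$. It also shows that $V^{-1}\sum_xz_x\le C$ with probability tending to one.

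Finally, integrate the first bound in (a) over a Gaussian source with zero spatial mean. For $\gamma=1/(C\max_\alpha L_\alpha^2)$, this gives
$$\big\langle e^{\gamma\sum_x|\varphi_x-\Phi|^2}\big\rangle\le\prod_{k\ne0}(1-C\gamma/\hat k^2)^{-n/2}\le e^{C\gamma V},$$
where we used $d\ge3$. Since $\gamma V\to\infty$, we have $V^{-1}\sum_x|\varphi_x-\Phi|^2\le C$ with probability tending to one. Together these bounds prove (c).

## Appendix B: Factorization of the spectrum

We assume the hypotheses of Lemma 2(b). Let $w$ be a noncommutative polynomial in $b$ and the $\xi_q$, homogeneous of degree $r$ in $b$. Choose $k\ge1$ such that $k+2r$ is a power of two. By (3.2), the ratio
$$\mathrm{Tr}(w^\dagger w\,b^k)/\mathrm{Tr}\,b^{k+2r}$$
converges to its oscillator value.

If $\psi$ is a normalized eigenvector of $b$ with eigenvalue $\nu$, then $\nu^k\|w\psi\|^2\le\mathrm{Tr}(w^\dagger w\,b^k)$. So when $\nu$ stays away from zero, $\|w\psi\|$ is bounded. It tends to zero if $w=0$ is an identity for the oscillators.

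Pass to a subsequence along which all eigenvalues converge, and also all scalar products of the vectors $w\psi$ with nonzero limiting $\nu$. These limits define an inner-product space on which $b$ and the $\xi_q$ act as symmetric operators. Every homogeneous polynomial oscillator identity holds on the limiting eigenvectors.

Because $\mathrm{Tr}\,b$ is bounded, the nonzero eigenvalues of $b$ on this space are exactly the nonzero limiting eigenvalues, with their multiplicities.

One oscillator identity is
$$b^2\xi_q-(\omega_q+\omega_q^{-1})\,b\,\xi_qb+\xi_qb^2=0.\tag{B.1}$$
It shows that $\xi_q\psi$ is a sum of two eigenvectors, with eigenvalues $\nu/\omega_q$ and $\nu\omega_q$. We call them $c_q\psi$ and $c_q^\dagger\psi$. The span of the eigenvectors is thus invariant, and $c_q^\dagger$ is the adjoint of $c_q$.

Each of $c_q$ and $c_q^\dagger$ is a linear combination of $\xi_q$ and $b^{-1}\xi_qb$. Each is also a linear combination of $\xi_q$ and $b\,\xi_qb^{-1}$. In a product of two of them, use the first form for the left factor and the second form for the right factor. After multiplication by $b$ on both sides, the canonical commutation relations become homogeneous polynomial identities. They therefore hold in the limit.

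Each $c_q$ multiplies the eigenvalue by $1/\omega_q\ge1/\max_{q'}\omega_{q'}>1$, while $b\le1$. Repeated application of these operators therefore terminates.

The commutation relations then decompose the span of the eigenvectors into the oscillator Fock space tensored with the joint kernel of the $c_q$. On this product, $b$ acts as $b^0\otimes\mathrm{diag}(\nu_i)$. The states built on $\Omega$ are the vectors $P(\xi)\Omega$. This is the statement used in Lemma 2.
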